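\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\PF}{\mathbb P_{\mathcal F}}
\newcommand{\EF}{\mathbb E_{\mathcal F}}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\ESD}{ESD}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sparse KBRG]{Absolute continuity in the spectrum of sparse kernel-based random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

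\begin{abstract}
We study kernel-based random graphs on the $d$-dimensional discrete torus. Vertices carry i.i.d.\ Pareto weights with tail exponent $\tau-1$, and $i$ is joined to $j$ with probability $(W_i\vee W_j)(W_i\wedge W_j)^\sigma\|i-j\|^{-\alpha}\wedge1$. In the sparse regime, where $\alpha>d$ and the mean degree is finite, the empirical spectral distribution converges to a measure with a dense set of atoms. We prove that, if $\gamma=\alpha(\tau-1)/d$ is smaller than $1+\sigma$, this measure also has an absolutely continuous part, whose density is strictly positive at almost every real energy. For scale-free percolation ($\sigma=1$) this covers all $d\ge1$, all $\alpha>d$ and all degree tail exponents $\gamma\in(1,2)$. No parameter has to be large or small. The proof extracts nearly continuous random potentials from the edges around vertices of large weight, and passes the remaining discreteness to infinity along a chain of such vertices.
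\end{abstract}
\keywords{Empirical spectral distribution, absolute continuity, kernel-based random graphs, scale-free percolation, quantum percolation}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Kernel-based random graphs (KBRGs) describe networks that have both a geometry and heavy-tailed degrees \cite{JKM}. The vertices lie in a $d$-dimensional space and carry i.i.d.\ weights. Given the weights, each pair $i,j$ is joined independently with probability
\[
\kappa(W_i,W_j)\|i-j\|^{-\alpha}\wedge1 .
\]
The product kernel gives a version of scale-free percolation \cite{DHH}.

The spectral theory of these graphs was initiated by Cipriani, Hazra, Malhotra and Salvi \cite{CHMS}. They treat the dense regime $\alpha<d$, and prove that the rescaled empirical spectral distribution converges to an absolutely continuous measure. They single out $\alpha>d$ as the more interesting and more difficult regime, and they raise the question of absolute continuity for KBRGs by analogy with quantum percolation. This article addresses that question for $\alpha>d$.

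In the dense regime the smoothness of the limit comes from a semicircular component, produced by the diverging degrees. A sparse graph has no such component. Its limiting measure typically has a dense set of atoms \cite{CCFST,Ves,Sal}. Moreover, its entries are discrete, so Wegner's estimate \cite{Weg} is not available. This obstruction is real: the one-dimensional Anderson model with strong Bernoulli disorder has a density of states with a singular continuous part \cite{CKM}.

General tools give only weak regularity. Bordenave, Sen and Vir\'ag \cite{BSV} proved that there is a \emph{continuous} part for supercritical percolation on $\Z^2$ and on Galton--Watson trees. Logarithmic regularity on infinite graphs is studied in \cite{Bor26}. The results we know that give an \emph{absolutely continuous} part from discrete disorder are perturbative and use a recursive structure. They concern Galton--Watson trees of large mean degree \cite{AB}, or the one-dimensional Anderson--Bernoulli model with small algebraic coupling \cite{Bou}. A sparse KBRG has cycles at all scales, and it satisfies no such recursion.

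\smallskip
\noindent\textbf{Results and ideas of the proofs.}
\begin{enumerate}[leftmargin=*]
\item Theorem~\ref{thm:limit} records that the limiting measure $\mu$ exists and identifies its atoms. This uses standard arguments.
\item Theorem~\ref{thm:ac} is the main result. When $\alpha(\tau-1)<d(1+\sigma)$, Lebesgue measure on the whole real line is absolutely continuous with respect to $\mu$. The proof has three ingredients.
\begin{enumerate}
\item \emph{Exact potentials.} A vertex of large weight, which we call a hub, is attached to many small symmetric subgraphs. Rewiring one of them has exactly the effect of changing a potential at the hub. The symmetry is that of the localised states of \cite{CCFST}. Attached graphs are also turned into energy-dependent potentials by Knowles and Polzer \cite{KP}.
\item \emph{Fine resolution.} The total potential at a hub is discrete, but it is smooth down to a scale that is smaller than any inverse power of the weight. This holds at all energies that we need, with no Diophantine condition. It rests on a pigeonhole construction of the kind used in \cite{BEK} for polynomials with a zero of high order.
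\item \emph{A relay.} Add a tiny continuous noise at one hub. Spectral averaging \cite{SW} then gives a density. We show that the noise can be replaced by a much smaller one at the next hub of a chain, with a summable loss in the density. In the limit the noise disappears and the lower bound on the density remains. Chains of hubs of growing weight are familiar from the study of graph distances \cite{DHH}.
\end{enumerate}
\end{enumerate}

\noindent\textbf{Outline of the article.} Section~\ref{sec:main} contains the model and the statements, and Section~\ref{sec:prel} some auxiliary lemmas. Theorem~\ref{thm:limit} is proved in Section~\ref{sec:limit}. Section~\ref{sec:slots} constructs the potentials, Section~\ref{sec:hubs} constructs the chain of hubs, and Section~\ref{sec:ac} proves Theorem~\ref{thm:ac}.

\section{Set-up and main results}\label{sec:main}

\subsection{Random graph models}
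We use the model of \cite{CHMS}.
\begin{itemize}[leftmargin=*]
\item[(a)] \textbf{Vertices.} The graph $\G_N$ has vertex set $\{1,\dots,N\}^d$, with the $\ell^1$ torus distance. The graph $\G$ has vertex set $\Z^d$, with the $\ell^1$ distance.
\item[(b)] \textbf{Weights.} The $W_x$ are i.i.d., with $\prob(W_x>t)=t^{-(\tau-1)}$ for $t\ge1$.
\item[(c)] \textbf{Edges.} Given the weights, distinct vertices are joined independently with probability
\[
p_{xy}=\frac{\kappa_\sigma(W_x,W_y)}{\|x-y\|^\alpha}\wedge1,\qquad \kappa_\sigma(u,v)=(u\vee v)(u\wedge v)^\sigma,\quad\sigma>0 .
\]
\end{itemize}
In particular, nearest neighbours are always joined. Put $\gamma=\alpha(\tau-1)/d$. Throughout the article we assume
\begin{equation}\label{eq:sparse}
\alpha>d,\qquad \gamma>1\vee\frac{1+\sigma}2 .
\end{equation}
The mean degree is then finite, since it is at most $C\,\E[\kappa_\sigma(W_0,W_1)^{d/\alpha}]<\infty$, where $W_0,W_1$ are independent weights. The second condition in \eqref{eq:sparse} follows from the first under the assumptions $\tau>2$ and $\sigma<\tau-1$ of \cite{CHMS}.

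\subsection{Spectrum of a random graph}
Let $\ESD(\G_N)$ be the empirical distribution of the eigenvalues of the adjacency matrix of $\G_N$, without rescaling. The graph $\G$ rooted at the origin is unimodular. Its adjacency operator $A$ is therefore almost surely essentially self-adjoint on finitely supported vectors \cite[Proposition 2.2]{Bor17}. Let $\mu_x$ be its spectral measure at the vertex $x$, and set
\[
\mu=\E[\mu_0].
\]

\subsection{Main results}

\begin{theorem}[Limiting spectral distribution and its atoms]\label{thm:limit}
Assume \eqref{eq:sparse}. Then $\ESD(\G_N)\to\mu$ in probability, in the Kolmogorov distance. The atoms of $\mu$ are exactly the totally real algebraic integers.
\end{theorem}

So, in contrast with the dense regime, $\mu$ is never absolutely continuous. Our main theorem shows that it nevertheless has an absolutely continuous part everywhere on the line.

\begin{theorem}[Absolute continuity]\label{thm:ac}
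Assume \eqref{eq:sparse} and $\gamma<1+\sigma$. Then every Borel set of positive Lebesgue measure has positive $\mu$-measure. Equivalently, the absolutely continuous part of $\mu$ has a density $\rho$ that satisfies
\[
\rho(E)>0\qquad\text{for Lebesgue-almost every }E\in\R .
\]
\end{theorem}

By the Lebesgue differentiation theorem, the two results give, for almost every $E$,
\[
\lim_{t\downarrow0}\lim_{N\to\infty}\frac{\#\{\text{eigenvalues of $\G_N$ in }[E-t,E+t]\}}{2tN^d}=\rho(E)\in(0,\infty),
\]
where the inner limit is in probability.

\subsection{Discussion}
For $\sigma=1$ the degrees have tail exponent $\gamma$ \cite{DHH}. The hypothesis of Theorem~\ref{thm:ac} is then $1<\gamma<2$, the usual scale-free range in which the degrees have finite mean and infinite variance.

The condition $\gamma<1+\sigma$ says that vertices of comparable large weight are directly joined to one another. It is used only in Proposition~\ref{prop:ladder}. We do not treat $\gamma\ge1+\sigma$, and we do not decide whether $\mu$ has a singular continuous part. The theorem concerns the averaged measure. It makes no claim about extended states of the operator $A$.

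\section{Notation and preliminary lemmas}\label{sec:prel}

\subsection{Notation}
Constants $c,C>0$ may change from line to line. We write $e_x$ for a coordinate vector, $\mathbf e$ for the first unit vector of $\Z^d$, and $[s]=\{1,\dots,s\}$.

Let $M$ be a finite real symmetric matrix and $X$ a set of indices. Let $M'$ be the restriction of $M$ to the complement of $X$, and let $\xi_x$ be the column of $x\in X$ restricted to that complement. The \emph{Schur complement} of $M-E$ onto $X$ is the matrix
\begin{equation}\label{eq:schur}
Y^X_{xy}=M_{xy}-E\,\mathbf 1_{x=y}-\langle\xi_x,(M'-E)^{-1}\xi_y\rangle,\qquad x,y\in X .
\end{equation}
It is the inverse of the $X\times X$ block of $(M-E)^{-1}$. Schur complements may be taken in stages. The \emph{extension} of a vector $\psi$ on $X$ is defined off $X$ as $-\sum_{x\in X}\psi(x)(M'-E)^{-1}\xi_x$. It solves $(M-E)\psi=0$ off $X$.

When $M$ is an adjacency matrix we take $E$ transcendental, so that all these inverses exist. In that case $\|\xi_x\|^2\le\deg x$.

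\subsection{Technical lemmas}
The first lemma is Boole's identity \cite{Loo} combined with polarisation.

\begin{lemma}\label{lem:boole}
There is an absolute constant $C$ such that, for all vectors $\xi,\xi'$ and all $t>0$,
\[
\Leb\{E:|\langle\xi,(M-E)^{-1}\xi'\rangle|>t\}\le C\|\xi\|\|\xi'\|/t .
\]
\end{lemma}

The second is the spectral averaging formula of \cite{SW}, in the form that we need.

\begin{lemma}\label{lem:average}
Fix indices $o$ and $h$. Let $Y(E)$ be the Schur complement onto $\{h\}$, and let $\psi_E$ be the extension of $\psi(h)=1$. Let $\mu_o^\zeta$ be the spectral measure of $M+\zeta e_he_h^{\mathsf T}$ at $o$. For every probability density $\varphi$,
\[
\int\mu_o^\zeta(\dd E)\,\varphi(\zeta)\,\dd\zeta\ \ge\ \varphi(-Y(E))\,\psi_E(o)^2\,\dd E .
\]
\end{lemma}

\begin{proof}
If $\zeta=-Y(E)$, then $\psi_E$ is an eigenvector with eigenvalue $E$. Hence $\mu_o^\zeta(\{E\})\ge\psi_E(o)^2/\|\psi_E\|^2$. Between its poles $Y$ satisfies $Y'(E)=-\|\psi_E\|^2$. Change variables from $\zeta$ to $E$ on each such interval and add.
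\end{proof}

The third is a quantitative form of an observation of Odlyzko \cite{Odl}.

\begin{lemma}\label{lem:odlyzko}
Let $Q$ be an invertible $n\times n$ matrix with $\|Q\|\le L$, where $L\ge2n^2$. Let $\xi\in\{0,1\}^n$ have independent coordinates, with means in $[p,1-p]$. For every $b\in\R^n$ and $Z\subseteq[n]$,
\[
\prob\big(|(Q^{-1}(\xi+b))_j|<L^{-2}\text{ for all }j\in Z\big)\le(1-p)^{\#Z}.
\]
\end{lemma}

\begin{proof}
Let $M$ consist of the rows of $Q^{-1}$ indexed by $Z$. Its singular values are at least $1/L$. Choose a set $I$ of $\#Z$ columns that maximises $|\det M_I|$. By Cramer's rule, $M=M_IB$ for a matrix $B$ with entries in $[-1,1]$. So the singular values of $M_I$ are at least $1/(nL)$.

Fix the coordinates of $\xi$ outside $I$. Two different values of $\xi_I$ change some coordinate of $M\xi$ by at least $1/(n^{3/2}L)\ge2L^{-2}$. Hence at most one value of $\xi_I$ realises the event.
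\end{proof}

Finally we estimate the cost of a local structure in $\G$. Put $w_*=2\wedge2^{\alpha/(2+2\sigma)}$. A \emph{row} of length $m$ is a translate $U$ of $\{2\mathbf e,4\mathbf e,\dots,2m\mathbf e\}$, and $\partial U$ denotes the set of its lattice neighbours. We call $U$ \emph{sealed} if:
\begin{itemize}
\item all weights on $U\cup\partial U$ are at most $w_*$;
\item every vertex of $\partial U$ is joined to all of $U$;
\item no vertex outside $U\cup\partial U$ is joined to $U$.
\end{itemize}

\begin{lemma}\label{lem:sealed}
Let $U$ be a row of length $m\ge2$, and let $\mathsf J$ be a graph on $U$.
\begin{enumerate}[label=(\roman*)]
\item There is $c_0>0$ such that $\sum_{\|y-x\|\ge t}\E[p_{xy}\mid W_x]\le Ct^{-c_0}$ for all $t\ge1$, whenever $W_x\le2$.
\item Given any weights that are at most $w_*$ on $U$, the graph induced on $U$ equals $\mathsf J$ with probability at least $e^{-Cm^2\log m}$.
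\item With probability at least $e^{-Cm^2\log m}$, the row is sealed and induces $\mathsf J$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $W_x\le2$ then $p_{xy}\le CW_y\|x-y\|^{-\alpha}\wedge1$. The mean of this is at most $C\|x-y\|^{-\alpha'}$ for any $\alpha'<\alpha\wedge\alpha(\tau-1)$. By \eqref{eq:sparse} we may take $\alpha'>d$, which gives (i).

If $W_x,W_y\le w_*$ and $\|x-y\|\ge2$, then
\begin{equation}\label{eq:pbounds}
\|x-y\|^{-\alpha}\le p_{xy}\le2^{\alpha/2}\|x-y\|^{-\alpha}\le2^{-\alpha/2}.
\end{equation}
This gives (ii). It also shows that the first two requirements for being sealed, together with inducing $\mathsf J$, have probability at least $e^{-Cm^2\log m}$.

Given the weights on $U$, each $y\notin U\cup\partial U$ is joined to $U$ independently, with some probability $\pi_y$. Restricting to $W_y\le w_*$ and using \eqref{eq:pbounds} gives $1-\pi_y\ge c$, and hence $1-\pi_y\ge e^{-C\pi_y}$. By (i), $\sum_y\pi_y\le Cm$. This proves (iii).
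\end{proof}

\section{Limiting spectral distribution: proof of Theorem \ref{thm:limit}}\label{sec:limit}

Let $\nu_M$ be the mean empirical spectral distribution of $\G$ restricted to a cube of side $M$. Put
\[
\varepsilon_M=\sum_y\E[p_{0y}]\,(1\wedge\|y\|/M).
\]
This tends to zero because the mean degree is finite.

Divide the torus, or a cube of side $N$, into cubes of side $M$ and $o(N^d)$ remaining vertices. Delete all edges that are not inside one of these cubes. The expected number of deleted edges is at most $(\varepsilon_M+o(1))N^d$. By the rank inequality \cite[Theorem A.43]{BS}, each deletion changes the empirical distribution function by at most $2N^{-d}$. The small cubes are i.i.d., so the empirical distribution of the pruned graph converges to $\nu_M$ in the Kolmogorov distance.

It follows that $(\nu_M)$ is a Cauchy sequence for this distance, and that $\ESD(\G_N)$ converges in probability to its limit. Uniformly rooted cubes converge locally to $\G$, so this limit is $\mu$ by \cite[Proposition 1.4]{BSV}.

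An atom of $\mu$ is an atom of $\nu_M$ for large $M$. It is therefore a totally real algebraic integer. Conversely, every such number $\lambda$ is an eigenvalue of a finite tree \cite{Sal}, with some eigenvector $f$. By Lemma~\ref{lem:sealed}, with positive probability a given row is sealed and induces two disjoint copies of that tree. The vector $(f,-f)$ has sum zero, so it is then an eigenvector of $A$. Translation invariance gives $\mu(\{\lambda\})>0$. \qed

\section{Potentials from small subgraphs}\label{sec:slots}

From now on $J$ is a compact interval that does not contain $0$. All energies $E\in J$ are transcendental.

\subsection{Slots}
For a graph $T$ on $[s]$, define a graph $\mathsf J_T$ on $[s]\times\{0,1\}^2$ as follows. For $i\ne j$, join $(i,a,b)$ to $(j,a',b')$ if
\[
a=a'\ \text{ and $ij$ is an edge of $T$},\qquad\text{or}\qquad b=b'\ \text{ and $ij$ is not an edge of $T$}.
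\]
With $A_T$ the adjacency matrix of $T$, put
\[
\phi_T(E)=\langle e_1,(E-2A_T)^{-1}e_1\rangle .
\]

\begin{definition}\label{def:slot}
A set $U$ of $4s$ vertices, labelled by $[s]\times\{0,1\}^2$, is a \emph{slot} of size $s$ and \emph{type} $T$ for a vertex $h\notin U$ if:
\begin{itemize}
\item the graph induced on $U$ is $\mathsf J_T$;
\item the neighbours of $h$ in $U$ are exactly $(1,0,0)$ and $(1,0,1)$;
\item every other vertex outside $U$ is joined to all of $U$ or to none of $U$.
\end{itemize}
\end{definition}

\begin{lemma}[A slot acts as a potential]\label{lem:slot}
In a finite graph, let $U$ be a slot of type $T$ for $h$. Let $X$ contain $h$ and be disjoint from $U$. Then
\[
Y^X=Y^{X,\circ}+\phi_T(E)\,e_he_h^{\mathsf T},
\]
where $Y^{X,\circ}$ does not depend on $T$. It is the Schur complement of a compression of the adjacency matrix to a subspace that does not depend on $E$. The values outside $U$ of extensions from $X$ do not depend on $T$ either.
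\end{lemma}

\begin{proof}
Split the functions on $U$ into the orthogonal subspaces $\mathcal V_0,\dots,\mathcal V_3$ of functions of the form
\[
f(i),\qquad(-1)^af(i),\qquad(-1)^bf(i),\qquad(-1)^{a+b}f(i),
\]
respectively. Each is invariant under $\mathsf J_T$. The action on $\mathcal V_0$ is twice that of the complete graph, whatever $T$ is. The action on $\mathcal V_1$ is $2A_T$.

The subspaces $\mathcal V_1,\mathcal V_2,\mathcal V_3$ are orthogonal to the constants. They are therefore invariant under the matrix $M'$ of \eqref{eq:schur}, and the restriction of $M'$ to their orthogonal complement does not depend on $T$. All the columns $\xi_x$ are orthogonal to these three subspaces, with one exception: $\xi_h$ has the component $\frac12(-1)^a\mathbf 1_{i=1}\in\mathcal V_1$, which is a unit vector. This component contributes $\phi_T(E)$ to $Y^X_{hh}$. It changes extensions only inside $U$.
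\end{proof}

\subsection{The values of the potential}
For a forest $F$ of stars with $j_1,j_2,\dots$ leaves, set
\[
u_F=\sum_i\mathsf s(j_i),\qquad \mathsf s(j)=\frac{4E}{E^2-4j}.
\]
Let $T$ be obtained by joining the vertex $1$ to the centres of the stars, and adding any number of isolated vertices. Then \eqref{eq:schur} gives
\begin{equation}\label{eq:star}
\phi_T(E)=\frac1{E-u_F}.
\end{equation}

\begin{lemma}\label{lem:dense}
Fix $m\ge1$ and a bounded interval $I$. There is $C=C(m,I,J)$ with the following property. For all large $s$ there is a family of at most $s^C$ forests of stars, each with at most $s$ vertices, such that for every $E\in J$ every point of $I$ is within $s^{-m}$ of some $u_F$.
\end{lemma}

\begin{proof}
Fix an integer $j_0\ge\max_JE^2$. For $j\ge j_0$, the $m$-th forward difference of $\mathsf s$ satisfies
\[
|\Delta^m\mathsf s(j)|=\frac{m!\,|E|}{\prod_{i=0}^m(j+i-E^2/4)}\asymp j^{-m-1}.
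\]
For $0\le l\le l_*$ put $d_l=\Delta^m\mathsf s(2^lj_0)$. Write $d_l=P_l-Q_l$, where $P_l$ and $Q_l$ are each sums of $2^{m-1}$ values $\mathsf s(2^lj_0+i)$ with $0\le i\le m$.

The ratios $|d_l/d_{l+1}|$ are bounded. So a greedy choice approximates any $y$ with $|y|\le|\mathsf s(j_0)|$, up to an error $|d_{l_*}|$, by a sum $\sum_ln_ld_l$ with integers $|n_l|\le C_1$. The number $O=C_1\sum_l(P_l+Q_l)$ is bounded uniformly in $l_*$.

The values $\mathsf s(0)$ and $\mathsf s(j_0)$ have opposite signs. Hence, for $t\in I$, the number $t-O$ is within $|\mathsf s(j_0)|$ of $n\,\mathsf s(0)+n'\,\mathsf s(j_0)$ for some integers $0\le n,n'\le C$. Therefore $t$ is within $C2^{-l_*(m+1)}$ of
\[
n\,\mathsf s(0)+n'\,\mathsf s(j_0)+\sum_l\big[(C_1+n_l)P_l+(C_1-n_l)Q_l\big].
\]
This is $u_F$ for a forest with at most $C2^{l_*}$ vertices. There are at most $C^{l_*}$ such forests, and the list does not depend on $E$. Take $2^{l_*}$ to be a small constant times $s$.
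\end{proof}

The next result says that the potentials are not close to any lattice, even one whose spacing is far smaller than the precision in Lemma~\ref{lem:dense}.

\begin{proposition}[Non-lattice property]\label{prop:cramer}
Fix an integer $m\ge1$. For all large $s$, all $E\in J$ and all $1\le|\theta|\le\exp(s^m)$, there are graphs $T,T'$ on $[s]$ with
\[
\dist\big(\theta(\phi_T(E)-\phi_{T'}(E)),\,2\pi\Z\big)\ge\tfrac16s^{-2m-1}.
\]
\end{proposition}

\begin{proof}
Put $n=s^{2m+1}$, $r=\lfloor\sqrt n/2\rfloor$ and $t=1/|\theta|$, so that $e^{-r}<t\le1$. By Lemma~\ref{lem:dense}, the values $u_F$ of forests with at most $s/3$ vertices are $n^{-8}$-dense in any fixed bounded interval. Choose such values $u_1<\dots<u_n$ in $[0,1]$, with gaps at least $1/(2n)$.

\emph{Step 1: a combination that is very small.} The $2^n$ vectors $(\sum_{j\in S}u_j^k)_{0\le k<r}$, indexed by $S\subseteq[n]$, lie in $[0,n]^r$. This cube is covered by $\lceil ne^r\rceil^r<2^n$ cubes of side $e^{-r}$. So there are $c_j\in\{0,\pm1\}$, not all zero, with
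\[
\Big|\sum_jc_ju_j^k\Big|\le e^{-r}\qquad(0\le k<r).
\]
The case $k=0$ gives $\sum_jc_j=0$. Define
\[
\Phi(x)=\sum_j\frac{c_j}{x-u_j}.
\]
Expanding in powers of $1/x$, we get $|\Phi(x)|\le\frac12e^{-r}+n3^{-r}\le e^{-r}$ for $x\ge3$.

\emph{Step 2: tuning its size.} Let $u_*$ be the largest $u_j$ with $c_j\ne0$. Then $|\Phi(u_*+n^{-3})|\ge n^3-2n^2>1$. Hence the largest solution $x_1$ of $|\Phi(x)|=t$ lies in $(u_*+n^{-3},3)$, and $|\Phi|\le t$ on $[x_1,\infty)$.

Write $\Phi=P/\Pi$, where $\Pi(x)=\prod_{c_j\ne0}(x-u_j)$ and $\deg P<n$. On the interval $[x_1,x_1+n^{-4}]$ we have
\[
1\le\Pi/\Pi(x_1)\le(1+1/n)^n\le3,
\]
and hence $|P|\le3t\,\Pi(x_1)$. Markov's inequality for polynomials gives $|P'|\le6n^6t\,\Pi(x_1)$ there. Since $|P(x_1)|=t\,\Pi(x_1)$, it follows that
\[
t/6\le|\Phi(x)|\le t\qquad\text{for }x_1\le x\le x_1+n^{-7}.
\]

\emph{Step 3: conclusion.} Choose a forest $F$ with at most $s/3$ vertices such that $x=E-u_F$ lies in this last interval. Let $T_j$ be built from $F$ together with the forest of $u_j$. By \eqref{eq:star}, $\phi_{T_j}=1/(x-u_j)$. Thus
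\[
\sum_jc_j\,\theta(\phi_{T_j}-\phi_{T_1})=\theta\,\Phi(x)
\]
has absolute value in $[1/6,1]$. So at least one of the $n$ numbers $\theta(\phi_{T_j}-\phi_{T_1})$ is at distance at least $1/(6n)$ from $2\pi\Z$.
\end{proof}

\section{A chain of hubs}\label{sec:hubs}

We now assume $\gamma<1+\sigma$. Let $\delta>0$ be small, depending only on $d,\alpha,\tau,\sigma$, and put $\varepsilon=\delta/(6\alpha+6)$. For a large $R_0$ and $k\ge0$, define
\[
R_k=R_0^{(1+\varepsilon)^k},\qquad w_k=R_k^{(\alpha-\varepsilon)/(1+\sigma)},\qquad n_k=\lfloor R_k^\delta\rfloor,\qquad s_k=\lfloor(\log R_k)^{1/3}\rfloor .
\]
We will find, at each \emph{stage} $k$, a vertex $h_k$ and a set $\mathcal I_k$ of $n_k$ further vertices. These are the \emph{hubs} of stage $k$. A pair formed by a vertex of $\mathcal I_{k+1}$ and one of $h_k,h_{k+1}$ is called a \emph{link}. We write $\PF$ and $\EF$ for conditional probability and expectation given a $\sigma$-field $\F$.

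\begin{proposition}\label{prop:ladder}
For $R_0$ large there are a $\sigma$-field $\F$, containing the weights, and an event $\Omega_0\in\F$ of positive probability, on which there are $\F$-measurable hubs and slots with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Each hub of stage $k$ has more than $R_k^{\delta/2}+1$ slots of size $s_k$. The slots are disjoint rows, with weights at most $w_*$, and they contain no hub. A slot is joined to no hub except its own, and to the two labelled vertices the connection probability is in $(0,1)$. The hubs and slots of stage $k$ lie at distance between $R_k/2$ and $5R_k$ from the origin.
\item The graph is determined by $\F$, the types of the slots and the states of the links. Under $\PF$ these types and states are independent. At stage $k$, each type has probability at least $\exp(-Cs_k^2\log s_k)$. Each link with an end in $\mathcal I_{k+1}$ is an edge with probability in $[n_{k+1}^{-1/4},1/2]$.
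\item Whatever the types and links, all hubs of stages $k$ and $k+1$ have degree at most $D_k-2$, where $D_k=3R_{k+1}^{d+1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We construct one stage, dropping the index $k$, and show that it fails with probability at most $CR^{-c}$. A union bound over $k$ then gives $\prob(\Omega_0)>0$.

\emph{Hubs.} Take cubes of side $R/(4n)$, centred at $R\mathbf e$ and at $(2+i/n)R\mathbf e$ for $i\in[n]$. Inspect the weights in each cube in lexicographic order, and stop at the first one in $[w,2w]$. The vertex found in the first cube is $h_k$. Those found in the other cubes form $\mathcal I_k$.

The assumption $\gamma<1+\sigma$ means that $\alpha(\tau-1)/(1+\sigma)<d$. So for small $\delta$ we have $(R/n)^dw^{-(\tau-1)}\ge R^c$, and all the searches succeed with probability at least $1-e^{-R^c}$. Given the outcome of the searches, the weights of the vertices other than the hubs are independent, with densities at most twice the Pareto density. Those not inspected keep their original law.

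\emph{Slots.} Let $\ell=C_1w^{1/\alpha}$, with $C_1$ large. Note that $\ell=o(R/n)$. For each hub $h$ consider the ball of radius $\ell/2$ around $h+\ell\mathbf e$. No weight in it has been inspected. Every vertex $x$ in it with $W_x\le2$ satisfies $c\le p_{hx}\le1/2$.

Inside this ball choose $n$ disjoint balls of radius $\sqrt\ell$. At the centre of each, place a labelled row $U$ of length $4s$. Call $U$ \emph{successful} if:
\begin{itemize}
\item it is sealed when only the vertices of its own small ball are considered;
\item it induces $\mathsf J_T$ for some $T$;
\item the neighbours of $h$ in $U$ are exactly $(1,0,0)$ and $(1,0,1)$.
\end{itemize}
Given the searches, these events are independent. By Lemma~\ref{lem:sealed}, each has probability at least $e^{-Cs^2\log s}=R^{-o(1)}$. So with probability at least $1-e^{-R^c}$, every hub has more than $R^{\delta/2}+1$ successful rows.

Consider the vertices of weight at most $2$ in all these rows. Count the edges that join such a vertex to a vertex outside its small ball, other than its own hub. By Lemma~\ref{lem:sealed}(i), the expected number is at most
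\[
Cn^2s\big(\ell^{-c_0/2}+nw(R/n)^{-\alpha}\big),
\]
where the second term accounts for the other hubs of the stage. This is at most $R^{-c}$ for small $\delta$. When there is no such edge, every successful row is a slot for its hub. This gives (a).

\emph{Conditioning.} Let $\F$ be generated by the weights, the list of successful rows of all stages, and the states of all pairs that are neither links nor contained in a successful row. Success of a row depends on its internal edges only through the requirement that they form some $\mathsf J_T$. So the types and links are independent given $\F$. The bound for the types follows from Lemma~\ref{lem:sealed}(ii).

The two ends of a link into $\mathcal I_{k+1}$ are at distance of order $R_{k+1}$, and their weights lie in $[w_k,2w_{k+1}]$. Its probability is therefore between $cR_{k+1}^{-(\alpha+1)\varepsilon}=cR_{k+1}^{-\delta/6}$ and $CR_{k+1}^{-\varepsilon}$. This gives (b).

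\emph{Degrees.} The mean degree is finite. So with probability at least $1-C/R$, no vertex within distance $5R$ of the origin has degree larger than $R^{d+1}$. We include in $\Omega_0$ the $\F$-measurable consequence that each hub has at most $R^{d+1}$ edges that are not links. A hub of stage $k$ or $k+1$ belongs to at most $2n_{k+2}$ links. This gives (c).
\end{proof}

Fix an exponent $\mathsf a\ge2$ and set
\[
K_k=\exp\big((\log R_k)^{\mathsf a}\big),\qquad r_k=K_k^{-13}.
\]
Any fixed power of $R_{k+1}$ is $K_k^{o(1)}$ as $R_0\to\infty$, uniformly in $k$. For a hub $h$ of stage $k$, let
\[
v_h=\sum_{\text{slots of }h}\phi_T(E).
\]
Let $g_h$ be the density under $\PF$ of $v_h+\zeta$, where $\zeta$ is an independent centred Gaussian variable with standard deviation $r_k$. Both $v_h$ and $g_h$ depend on $E$.

\begin{lemma}[Smoothness of the potential]\label{lem:smooth}
Let $R_0$ be large, depending on $\mathsf a$ and $J$. On $\Omega_0$, for all $E\in J$ and every hub $h$ of stage $k$, we have $g_h\le1$ and $|g_h'|\le1$. Moreover, for every Lipschitz function $\psi$ and every interval $I$,
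\begin{equation}\label{eq:smooth}
\Big|\EF\psi(v_h)-\int\psi g_h\Big|\le r_k\Lip\psi,\qquad\PF(v_h\in I)\le2\big(\Leb(I)+2r_k\big).
\end{equation}
This remains true if one slot is taken away from $h$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:cramer} with an integer $m>3\mathsf a$, so that $r_k^{-2}\le\exp(s_k^m)$. Let $1\le|\theta|\le r_k^{-2}$. The two types given by that proposition each have probability $R_k^{-o(1)}$. So the characteristic function at $\theta$ of the contribution of one slot has modulus at most $1-R_k^{-o(1)}$. By independence,
\[
|\EF e^{i\theta v_h}|\le\exp(-R_k^{\delta/3}).
\]
Consequently
\[
\int(1+|\theta|)\,|\EF e^{i\theta v_h}|\,e^{-r_k^2\theta^2/2}\,\dd\theta\le4 .
\]
Fourier inversion gives the bounds on $g_h$ and $g_h'$. The estimates \eqref{eq:smooth} follow from $\E|\zeta|\le r_k$, from $\prob(|\zeta|\le r_k)\ge1/2$, and from $g_h\le1$.
\end{proof}

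\section{Absolute continuity: proof of Theorem \ref{thm:ac}}\label{sec:ac}

Fix $J$ and $\eta\in(0,1)$. We work on $\Omega_0$, conditionally on $\F$. The exponent $\mathsf a$ will be chosen in terms of $J$ and $\eta$, and then $R_0$ will be taken large.

\subsection{The root}
Put $o=h_0$ and $b=D_0/\eta$. We first give $o$ a potential with a wide range. Choose a probability density $g_0$ that is bounded by $1$, is $1$-Lipschitz, is supported on $\{\eta/2\le|t|\le2b\}$, and satisfies
\begin{equation}\label{eq:g0}
g_0(t)\ge1/(4b)\qquad\text{for }\eta\le|t|\le b .
\end{equation}

Apply Lemma~\ref{lem:dense} with $m=1$ and $s=\lfloor K_0^{14}\rfloor$, and use \eqref{eq:star}. We obtain a family $\mathcal T$ of $N_*\le K_0^{C_*}$ graphs such that, for every $E\in J$, each point of the support of $g_0$ is within $r_0$ of $\phi_T(E)$ for some $T\in\mathcal T$. Here $C_*$ depends only on $J$ and $\eta$. We choose $\mathsf a\ge2$ so that $(1+\varepsilon)^{\mathsf a}\ge11(C_*+8)$. This means that
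\begin{equation}\label{eq:growth}
K_{k+1}\ge K_k^{11(C_*+8)}\qquad\text{for all }k .
\end{equation}

Take one slot from a stage that is late enough for its size to exceed $s$. Remove its two edges to its hub, and attach it to $o$ in the same way. Give it a type that is uniform on $\mathcal T$, padded with isolated vertices. Call the resulting graph $\G'$.

This modification affects finitely many pairs, and each new state has positive probability given the weights. So on $\Omega_0$ the law of $\G'$ is absolutely continuous with respect to that of $\G$. From now on $\PF$ and $\EF$ refer to $\G'$.

Let $v_0=\phi_T(E)$ be the potential of the moved slot. For $k\ge1$ write $v_k=v_{h_k}$ and $g_k=g_{h_k}$. Put $\vartheta_0=1/N_*$, and $\vartheta_k=1$ for $k\ge1$. Then for every Lipschitz function $\psi\ge0$ and every $k\ge0$,
\begin{equation}\label{eq:compare}
\EF\psi(v_k)\ge\vartheta_k\Big(\int\psi g_k-r_k\Lip\psi\Big).
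\end{equation}
For $k\ge1$ this is \eqref{eq:smooth}. For $k=0$ it holds because the average over $\mathcal T$ is at least $1/N_*$ times the maximum.

\subsection{Approximate densities}
Let $m$ be at least the stage from which the moved slot was taken. Restrict $\G'$ to the cube $[-5R_m,5R_m]^d$, and let $A_m$ be its adjacency matrix. All Schur complements and extensions below refer to $A_m$. All estimates are uniform in $m$.

For $0\le k\le m$, let $U_k=Y^{\{h_k\}}-v_k$, and let $X_k$ be the value at $o$ of the extension of $\psi(h_k)=1$. Define
\[
f_k(E)=g_k(-U_k)\,X_k^2 .
\]
By Lemma~\ref{lem:slot}, $f_k$ does not depend on the types that make up $v_k$.

Let $\mu^{(m)}$ be the spectral measure at $o$ of $A_m+\zeta e_{h_m}e_{h_m}^{\mathsf T}$, averaged under $\PF$ and over a centred Gaussian variable $\zeta$ with standard deviation $r_m$. Apply Lemma~\ref{lem:average} and average first over $v_m$. This gives
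\begin{equation}\label{eq:density}
\mu^{(m)}(\dd E)\ge\EF[f_m(E)]\,\dd E\qquad\text{on }J .
\end{equation}
We will bound $\EF f_m$ from below by comparing $f_{k+1}$ with $f_k$ for each $k<m$.

Write $a=h_k$ and $c=h_{k+1}$. By Lemma~\ref{lem:slot},
\[
Y^{\{a,c\}}=\begin{pmatrix}p+v_k&\beta\\ \beta&q+v_{k+1}\end{pmatrix},\qquad\psi(o)=x\,\psi(a)+y\,\psi(c)
\]
for every extension $\psi$ from $\{a,c\}$. Here $p,q,\beta,x,y$ do not depend on the types that make up $v_k$ and $v_{k+1}$. For $k=0$ we have $x=1$ and $y=0$. Let $\mathcal B_k=\mathcal B_k(E)$ be the event that at least one of
\begin{equation}\label{eq:six}
|x|,\quad|y|,\quad|\beta|,\quad|\beta|^{-1},\quad|q+v_{k+1}|,\quad|q+v_{k+1}|^{-1}
\end{equation}
exceeds $K_k$.

\subsection{Consecutive hubs are coupled}

\begin{lemma}\label{lem:bad}
For all $k<m$ we have $\int_J\PF(\mathcal B_k)\,\dd E\le K_k^{-1/11}$.
\end{lemma}

\begin{proof}
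Write $K=K_k$, $L=K^{1/10}$, $\mathcal I=\mathcal I_{k+1}$ and $n=n_{k+1}$. We measure events with $\Leb|_J\otimes\PF$. Recall that $n$ and $D_k$ are $K^{o(1)}$.

The quantities $x,y,\beta$ and $q+v_{k+1}$ have the form treated in Lemma~\ref{lem:boole}, up to bounded terms, with vectors of squared norm at most $D_k$. The quantity $(q+v_{k+1})^{-1}$ is a diagonal resolvent entry of the graph with $a$ removed. So these five quantities exceed $K$ on a set of measure at most $K^{-1+o(1)}$. It remains to treat the event $|\beta|<1/K$.

Consider the Schur complement onto $\{a,c\}\cup\mathcal I$. Let $Q$ be its block on $\mathcal I$, and let $z$ and $z'$ be the columns of $a$ and $c$ restricted to $\mathcal I$. By \eqref{eq:schur},
\[
z=\xi+\bar z,\qquad z'=\xi'+\bar z',
\]
where $\xi$ and $\xi'$ record the links from $a$ and from $c$ to $\mathcal I$, and where $Q,\bar z,\bar z'$ do not depend on these links. Put $u=Q^{-1}z$ and $u'=Q^{-1}z'$.

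For $j\in\mathcal I$, the Schur complement onto $\{a,c,j\}$ has entries
\[
m_j=1/(Q^{-1})_{jj}\ \text{ at }(j,j),\qquad t_j=m_ju_j\ \text{ at }(a,j),\qquad t_j'=m_ju_j'\ \text{ at }(c,j).
\]
Call its $(a,c)$ entry $\beta_j$. Then
\begin{equation}\label{eq:beta}
\beta=\beta_j-t_jt_j'/m_j .
\end{equation}
By Lemma~\ref{lem:slot}, none of $\beta_j$, $t_j$, $t_j'$ and $m_j-v_j$ depends on the types at the hub $j$. (In this proof $v_j$ is the potential of the hub $j\in\mathcal I$.)

\emph{Step 1.} The entries of $Q^{-1}$ are resolvent entries of the graph with $a$ and $c$ removed. By Lemma~\ref{lem:boole}, outside a set of measure $L^{-1}K^{o(1)}$ we have
\begin{equation}\label{eq:tame}
\|Q\|\le L,\qquad\|Q^{-1}\|\le L,\qquad\max_j|m_j|\le L .
\end{equation}

\emph{Step 2.} Fix $E$, and condition on everything except $\xi$ and $\xi'$. Suppose that $\|Q\|\le L$. Put $l=\lceil\sqrt n\rceil$ and $Z=\{j:|u_j|\ge L^{-2}\}$. By Lemma~\ref{lem:odlyzko} and a union bound, $\#Z<l$ has probability at most $n^l(1-n^{-1/4})^{n-l}$.

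Given $\xi$ with $\#Z\ge l$, the same lemma shows that $|u_j'|<L^{-2}$ for all $j\in Z$ has probability at most $(1-n^{-1/4})^l$. Both bounds are smaller than $1/K$, because $n$ is a power of $R_{k+1}$. Outside these two events, some $j$ satisfies $|u_j|,|u_j'|\ge L^{-2}$. Under \eqref{eq:tame} we have $|m_j|\ge1/L$, and hence $|t_jt_j'|\ge L^{-6}$.

\emph{Step 3.} Fix $E$ and $j$, and condition on everything except the types at $j$. Suppose that $|t_jt_j'|\ge L^{-6}$. By \eqref{eq:beta}, two values of $m_j$ that both satisfy $|m_j|\le L$ and $|\beta|<1/K$ differ by at most $2L^8/K$. So these two conditions confine $v_j$ to an interval of length $2K^{-1/5}$. By \eqref{eq:smooth}, this has probability at most $CK^{-1/5}$.

Summing over $j$ and adding the three steps, the total measure is at most $K^{-1/10+o(1)}$.
\end{proof}

\subsection{The relay}

\begin{lemma}\label{lem:relay}
For all $k<m$ and $E\in J$,
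\[
\EF\big[f_{k+1}\wedge K_k^7\big]\ge\vartheta_k\big(\EF[f_k\mathbf 1_{\mathcal B_k^c}]-K_k^{-1}\big).
\]
\end{lemma}

\begin{proof}
Write $K=K_k$, and condition on everything except the types that make up $v_k$ and $v_{k+1}$. If one of the first four quantities in \eqref{eq:six} exceeds $K$, then $\mathcal B_k$ holds and there is nothing to prove. So assume that they are all at most $K$.

Taking Schur complements in stages gives $f_k=F(v_{k+1})$ and $f_{k+1}=F^*(v_k)$, where
\begin{align*}
F(t')&=g_k\Big(-p+\frac{\beta^2}{q+t'}\Big)\Big(x-\frac{y\beta}{q+t'}\Big)^2,\\
F^*(t)&=g_{k+1}\Big(-q+\frac{\beta^2}{p+t}\Big)\Big(y-\frac{x\beta}{p+t}\Big)^2 .
\end{align*}
Let $t$ and $t'$ be related by $(p+t)(q+t')=\beta^2$. Then the arguments of $g_k$ and $g_{k+1}$ above are $t$ and $t'$, respectively. Moreover,
\[
y-\frac{x\beta}{p+t}=-\frac{q+t'}{\beta}\Big(x-\frac{y\beta}{q+t'}\Big),\qquad\Big|\frac{\dd t}{\dd t'}\Big|=\frac{\beta^2}{(q+t')^2}.
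\]

Let $\chi$ be a $2K$-Lipschitz function of $|q+t'|$ with values in $[0,1]$, equal to $1$ on $[1/K,K]$ and to $0$ outside $[1/(2K),2K]$. We regard it as a function of either $t$ or $t'$. The last display gives the exact identity
\begin{equation}\label{eq:swap}
\int\chi F^*(t)\,g_k(t)\,\dd t=\int\chi F(t')\,g_{k+1}(t')\,\dd t' .
\end{equation}

On the support of $\chi$ we have the following bounds. The two expressions that are squared in $F$ and $F^*$ are at most $3K^3$ in absolute value, and their derivatives are at most $4K^6$. Both $|\dd t/\dd t'|$ and $|\dd t'/\dd t|$ are at most $4K^4$. The functions $g_k$ and $g_{k+1}$ are bounded by $1$ and are $1$-Lipschitz. Hence $\chi F$ and $\chi F^*$ are bounded by $9K^6\le K^7$, and they are $CK^{11}$-Lipschitz.

Now apply \eqref{eq:compare}, then \eqref{eq:swap}, and then \eqref{eq:smooth} for $v_{k+1}$. With conditional expectations, we get
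\begin{align*}
\E\big[f_{k+1}\wedge K^7\big]\ge\E[\chi F^*(v_k)]
&\ge\vartheta_k\Big(\int\chi F\,g_{k+1}-CK^{11}r_k\Big)\\
&\ge\vartheta_k\big(\E[\chi F(v_{k+1})]-CK^{11}(r_k+r_{k+1})\big).
\end{align*}
Since $\chi=1$ on $\mathcal B_k^c$ and $r_{k+1}\le r_k=K^{-13}$, the lemma follows.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:ac}]
\emph{Step 1: iteration.} We have $f_0=g_0(-U_0)\le1$, so $\EF[f_0\mathbf 1_{\mathcal B_0^c}]\ge\EF f_0-\PF(\mathcal B_0)$. For $k\ge1$,
\[
\EF[f_k\mathbf 1_{\mathcal B_k^c}]\ge\EF[f_k\wedge K_{k-1}^7]-K_{k-1}^7\,\PF(\mathcal B_k).
\]
Iterating Lemma~\ref{lem:relay} therefore gives $\EF f_m\ge N_*^{-1}(\EF f_0-\mathcal E)$, where
\[
\mathcal E(E)=\PF(\mathcal B_0)+K_0^{-1}+N_*\sum_{1\le k<m}\big(K_{k-1}^7\PF(\mathcal B_k)+K_k^{-1}\big).
\]
By Lemma~\ref{lem:bad}, \eqref{eq:growth} and $N_*\le K_0^{C_*}$, we have $\int_J\mathcal E\,\dd E\le CK_0^{-1/11}$. Since $b=K_0^{o(1)}$, it follows that $\mathcal E\le1/(16b)$ outside a subset of $J$ of measure $\eta$.

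\emph{Step 2: the initial density.} By Lemma~\ref{lem:slot}, $U_0$ is the Schur complement onto $\{o\}$ of a symmetric matrix, whose column at $o$ has squared norm at most $D_0$. Lemma~\ref{lem:boole}, applied to $U_0$ and to $1/U_0$, gives
\[
\Leb\{E\in J:|U_0|\notin[\eta,b]\}\le C\eta,
\]
with $C$ an absolute constant. By Fubini's theorem and \eqref{eq:g0}, $\EF f_0\ge1/(8b)$ outside a set of measure $2C\eta$.

Put $c_*=1/(16bN_*)$. Combining the two steps with \eqref{eq:density}, we obtain for every closed set $S\subseteq J$ and all large $m$
\begin{equation}\label{eq:lower}
\mu^{(m)}(S)\ge c_*\big(\Leb(S)-C'\eta\big).
\end{equation}
Here $C'$ is an absolute constant, and $c_*>0$ does not depend on $m$.

\emph{Step 3: removing the noise.} On any fixed finitely supported vector, $A_m+\zeta e_{h_m}e_{h_m}^{\mathsf T}$ agrees with the adjacency operator of $\G'$ for all large $m$. That operator is almost surely essentially self-adjoint, because the law of $\G'$ is absolutely continuous with respect to that of $\G$. So we have strong resolvent convergence, and $\mu^{(m)}$ converges weakly to the $\PF$-average $\bar\mu$ of the spectral measure of $\G'$ at $o$. Since $S$ is closed, \eqref{eq:lower} also holds for $\bar\mu$, almost surely on $\Omega_0$.

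Suppose now that $S\subseteq J$ is closed and $\mu(S)=0$. By translation invariance, almost surely $\mu_x(S)=0$ for all $x\in\Z^d$. The same is then true for $\G'$. So $\bar\mu(S)=0$ almost surely on $\Omega_0$, which has positive probability. It follows that $\Leb(S)\le C'\eta$.

As $\eta$ was arbitrary, $\Leb(S)=0$. Every Borel set of positive Lebesgue measure contains a closed set of positive measure lying in some compact interval $J$ that avoids $0$. Hence every such Borel set has positive $\mu$-measure.

Finally, let $\rho$ be the density of the absolutely continuous part of $\mu$. Removing from $\{\rho=0\}$ a Lebesgue-null set that carries the singular part of $\mu$ leaves a $\mu$-null set. So $\Leb\{\rho=0\}=0$.
\end{proof}

\end{document}
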